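\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\mo{\mathcal{O}}
\def\K{\mathcal{K}}
\def\ev{\mathrm{ev}}
\def\Ch{\mathrm{Ch}}

\begin{document}

\title[Conjecture $\mathcal{O}$ and chains of rational curves]{On the Conjecture $\mathcal{O}$ of GGI for Fano manifolds without excess chains of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Conjecture $\mathcal{O}$ of Galkin, Golyshev and Iritani, at all positive quantum parameters, for every Fano manifold on which chains of rational curves move in at most the expected dimension. This extends the theorem of Cheong and Li on $G/P$ to manifolds with no group action and no Schubert basis, such as the varieties of lines on complete intersections of low degree. The proof combines bend-and-break with a Perron--Frobenius theorem for a cone of effective correspondences.
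\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $X$ be a complex Fano manifold of dimension $n$ and Fano index $r$. Quantum multiplication by the first Chern class, with all quantum variables set equal to $1$, is an operator $[c_1(X)]$ on $H^*(X,\C)$. Write $\delta_0$ for its spectral radius. Conjecture $\mo$ of Galkin, Golyshev and Iritani (\cite{GGI}) holds for $X$ if
\begin{enumerate}
\item the number $\delta_0$ is itself an eigenvalue;
\item it is a simple root of the characteristic polynomial;
\item every eigenvalue $\delta$ of modulus $\delta_0$ satisfies $\delta^r=\delta_0^r$.
\end{enumerate}
These conditions single out a line of flat sections of the quantum connection, those of fastest decay. Gamma conjecture I predicts that this line corresponds to the Gamma class of $X$.

\smallskip

Cheong and Li (\cite{CL}) proved Conjecture $\mo$ for all homogeneous spaces $G/P$, and Chow (\cite{Chow}) used their theorem to prove Gamma conjecture I for these spaces. The argument of \cite{CL} follows a suggestion of Ono and applies the Perron--Frobenius theorem to the matrix of $[c_1(X)]$ in the Schubert basis. The same method was carried out for odd symplectic Grassmannians (\cite{LMS}) and for three further horospherical varieties (\cite{BFSS}), each time with an explicit quantum Chevalley formula. Other known cases include complete intersections in projective space (\cite{GI,SS,Ke}) and del Pezzo surfaces (\cite{HKLY}), and these too rest on a computation of the quantum product. On the other hand, the conjecture is false for $\P_{\P^k}(\mo\oplus\mo(k))$ with $k\geq3$ odd (\cite{GHIKLS}). So one would like to know which geometric property of $G/P$ makes it true.

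\smallskip

We show that a dimension count is enough. By the \emph{degree} of a curve $C$ we mean $c_1(X)\cdot C$. For positive integers $e_1,\dots,e_k$, let $\Ch(e_1,\dots,e_k)\subset X^{k+1}$ be the set of $(x_0,\dots,x_k)$ such that, for each $i$, the points $x_{i-1}$ and $x_i$ lie on an irreducible rational curve of degree $e_i$. We say that $X$ \emph{has no excess chains} if
\begin{equation}\label{E}\tag{E}
\dim \Ch(e_1,\dots,e_k)\leq n+\sum_{i=1}^k(e_i-1)\qquad\text{for all }k,\ e_1,\dots,e_k.
\end{equation}
The right side is the dimension predicted by deformation theory. Chains of free curves always obey this bound, so \eqref{E} only restricts the non-free curves.

Our main result (Theorems \ref{main} and \ref{conjO}) is that \emph{every Fano manifold with no excess chains satisfies Conjecture $\mo$}, on its whole cohomology and at every positive value of the quantum parameters. For complex parameters $q$ we bound the spectral radius by its value at $|q|$, and we find all cases of equality.

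The theorem applies to $G/P$, and to any Fano manifold with nef tangent bundle without appeal to a classification. It recovers the result of \cite{LMS} and covers Pasquier's two non-horospherical two-orbit varieties (Corollary \ref{orbits} and Remark \ref{pasquier}). It also gives Conjecture $\mo$ for the variety of lines on a general complete intersection of multidegree $(d_1,\dots,d_c)$ in $\P^{N-1}$ whenever $N\geq 8\sum d_a(d_a+1)$ (Theorem \ref{lines}). No Gromov--Witten invariant is computed in any of these cases.

\smallskip

The scheme of the proof is as follows. Under \eqref{E}, the quantum part of $[c_1(X)]$ is a positive combination of subvarieties of $X\times X$, which we call links. This takes the place of the quantum Chevalley formula. There is no distinguished basis of $H^*(X)$, and the cohomology need not be algebraic, so we order the \emph{operators} instead of the classes. Chains of links generate a cone of operators which is closed under composition. Rational connectedness puts the rank one operator given by the cycle $X\times X$ into this cone, and this plays the role of irreducibility. A Perron--Frobenius theorem for such cones then gives (1) and (2). It gives (3) with $r$ replaced by the greatest common divisor of the degrees of rational curves, and this number equals $r$ by a recent theorem of Hu and Wu (\cite{HW}).

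The arguments with cones are adapted from Krein--Rutman (\cite{KR}) and Wielandt (\cite{Wi}). Bounding a correspondence by its degrees is standard in complex dynamics (\cite{DS}). Composites of two-point correspondences also occur in the recent proof of the generalized Mukai conjecture (\cite{Op}).

Condition \eqref{E} is sufficient but not necessary for Conjecture $\mo$. For instance, it excludes curves of degree one. We do not characterize the manifolds which satisfy the conjecture. However, the theorem for all positive parameters becomes false if one extra dimension is allowed for each curve in a chain (Remark \ref{sharp}).

\section{Quantum cohomology and rational curves}

We refer to \cite{Ko} for rational curves, to \cite{Fu} for intersection theory, and to \cite{Be} for virtual classes.

\subsection{Notations}
Throughout, $X$ is a Fano manifold of dimension $n\geq 1$ and $h=c_1(X)$. We also write $h$ for the operator of \emph{classical} multiplication by this class. A rational curve is always irreducible and reduced. Those of a given degree form a bounded family, so the sets $\Ch(e_1,\dots,e_k)$ are constructible. We put $\dim\emptyset=-\infty$.

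A cycle $Z$ on $X\times X$ defines an operator $K_Z$ on $H^*(X,\R)$ by
$$\int_X K_Z(\alpha)\cup\gamma=\int_Z \mathrm{pr}_1^*\alpha\cup\mathrm{pr}_2^*\gamma .$$
Composition of operators corresponds to composition of correspondences. We set $J=K_{X\times X}$, so that $J(\alpha)=(\int_X\alpha)\cdot1$. For any operator $K$ we have
\begin{equation}\label{JKJ}
JKJ=\varphi(K)J,\qquad\text{where }\ \varphi(K)=\int_XK(1).
\end{equation}

\subsection{Degrees}
We use two general facts on Fano manifolds.

\begin{proposition}[\cite{Ca,KMM}]\label{RC}
The manifold $X$ is rationally connected. In particular, any two of its points are joined by a chain of rational curves.
\end{proposition}

\begin{proposition}[Corollary 2.5 of \cite{HW}]\label{gcd}
If $H$ is a primitive element of the Picard group of a smooth projective rationally connected complex variety, then the numbers $H\cdot C$, for rational curves $C$, have greatest common divisor $1$. Hence the greatest common divisor of the degrees of the rational curves on $X$ is $r$.
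\end{proposition}

Proposition \ref{gcd} is needed only in the last step of Theorem \ref{conjO}. It is evident for $G/P$, and whenever $X$ contains a rational curve of degree $r$.

\subsection{Quantum cohomology}
Let $\beta\in H_2(X,\Z)$ be a nonzero effective class of degree $e(\beta)=h\cdot\beta$. Let $M_\beta$ be the moduli space of two-pointed genus zero stable maps of class $\beta$, with evaluation map $\ev:M_\beta\to X\times X$. Its virtual dimension is $n+e(\beta)-1$. Let $\Gamma_\beta$ be the operator defined by the cycle $e(\beta)\,\ev_*[M_\beta]^{\rm vir}$.

A \emph{quantum parameter} is a homomorphism $q:H_2(X,\Z)\to\C^*$, written $\beta\mapsto q^\beta$. It is \emph{positive} if its values are positive real numbers. By the divisor axiom, quantum multiplication by $c_1(X)$ at $q$ is
\begin{equation}\label{c1}
[c_1(X)]_q=h+\sum_\beta q^\beta\,\Gamma_\beta .
\end{equation}
The operator $\Gamma_\beta$ shifts cohomological degree by $2-2e(\beta)$. It vanishes for $e(\beta)>n+1$, so the sum is finite.

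\subsection{Links}\label{sec-links}
In this subsection $X$ has no excess chains. Then every rational curve has degree at least $2$. Indeed, a curve $C$ of degree one would give $C^{n+1}\subset\Ch(1,\dots,1)$, contrary to \eqref{E}.

Let $M_\beta^\circ\subset M_\beta$ be the open set of maps which have irreducible domain and are birational onto their image. By deformation theory, each of its components has dimension at least $n+e(\beta)-1$.

\begin{lemma}\label{image}
Put $e=e(\beta)$.
\begin{enumerate}
\item We have $\dim\ev(M_\beta)\leq n+e-1$ and $\dim\ev(M_\beta\setminus M_\beta^\circ)\leq n+e-2$.
\item No complete curve in $M_\beta^\circ$ is contracted by $\ev$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $M_\beta^\circ$ lies in $\Ch(e)$. Consider a map outside $M_\beta^\circ$. If its image cycle is reduced and irreducible, then both marked points lie on a contracted component. Its evaluation is then in the diagonal, whose dimension is $n\leq n+e-2$. Otherwise the images of the marked points are joined either by one rational curve of degree less than $e$, or by a chain of at least two rational curves of total degree at most $e$. In both cases $\sum(e_i-1)\leq e-2$, and \eqref{E} applies.

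(2) This is Mori's bend-and-break argument. Such a curve would give a $\P^1$-bundle over a smooth complete curve, with a map to $X$ contracting two disjoint sections $\sigma_1,\sigma_2$. The image is a surface, since only finitely many points of a fiber of $\ev$ in $M_\beta^\circ$ have a given image curve. So $\sigma_1^2$ and $\sigma_2^2$ are negative. But $\sigma_1-\sigma_2$ is numerically a multiple of a fiber, whence $\sigma_1^2+\sigma_2^2=0$.
\end{proof}

\begin{definition}
A \emph{link of class $\beta$} is an irreducible component of $\ev(M_\beta)$ of dimension $n+e(\beta)-1$. For links $L_1,\dots,L_k$, put
$$W(L_1,\dots,L_k)=\{(x_0,\dots,x_k)\in X^{k+1}\mid (x_{i-1},x_i)\in L_i\text{ for all }i\}.$$
For $k=0$ this is $X$.
\end{definition}

The next proposition is our substitute for the quantum Chevalley formula.

\begin{proposition}\label{chevalley}
We have $\Gamma_\beta=\sum_L m_LK_L$, where $L$ runs over the links of class $\beta$ and every $m_L$ is positive.
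\end{proposition}

\begin{proof}
By Lemma \ref{image}(1), the cycle $\ev_*[M_\beta]^{\rm vir}$ is a combination of links. The fiber of $\ev$ over a general point of a link $L$ is complete and lies in $M_\beta^\circ$. It is therefore finite, by Lemma \ref{image}(2). So over a neighborhood of the generic point of $L$, the dimension of $M_\beta$ equals its virtual dimension. There the virtual class is the fundamental cycle, and hence $m_L>0$.
\end{proof}

\begin{lemma}\label{proper}
If $L_1,\dots,L_k$ are links whose classes have degrees $e_1,\dots,e_k$, then every component of $W(L_1,\dots,L_k)$ has dimension $n+\sum(e_i-1)$.
\end{lemma}

\begin{proof}
This set is the intersection in the smooth variety $X^{k+1}$ of $k$ subvarieties of codimensions $n-e_i+1$, which gives the lower bound. Every pair in $L_i$ is joined by a nonempty chain of rational curves of total degree at most $e_i$. So $W(L_1,\dots,L_k)$ is covered by the projections of finitely many sets $\Ch(e_1',\dots,e_l')$ with $\sum(e_j'-1)\leq\sum(e_i-1)$. Now \eqref{E} gives the upper bound.
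\end{proof}

\begin{lemma}\label{generate}
\begin{enumerate}
\item The class of every rational curve is a sum of classes of links.
\item There are links $L_1,\dots,L_k$ and a component of $W(L_1,\dots,L_k)$ which maps onto $X\times X$ under $(x_0,x_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\neq y$ be points of a rational curve $C$ of class $\beta$. We show by induction on the degree that $\beta$ is a sum of classes of links, and that $x$ and $y$ are the ends of a point of some $W(L_1,\dots,L_k)$.

The normalization of $C$ gives a point of $M_\beta^\circ$ over $(x,y)$. If this point is isolated in its fiber, then a component of $M_\beta$ through it has image of dimension at least $n+e(\beta)-1$. This image is a link of class $\beta$ containing $(x,y)$. If the point is not isolated, then by Lemma \ref{image}(2) the fiber contains a map outside $M_\beta^\circ$. Since $x\ne y$, its image cycle is reducible or non-reduced. That cycle is connected, has class $\beta$, and consists of rational curves of smaller degree, so the induction hypothesis applies.

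This proves (1). By Proposition \ref{RC}, it also shows that $X\times X$ is covered by the images of the components of all $W(L_1,\dots,L_k)$. These are countably many closed subsets, so one of them is $X\times X$.
\end{proof}

\section{Nonnegative operators}

In this section we prove the form of the Perron--Frobenius theorem that we need. It is pure linear algebra.

\subsection{Irreducible systems}
Let $V$ be a finite dimensional real vector space. Let $\K\subset\mathrm{End}(V)$ be a closed convex cone which contains the identity and is closed under composition. Write $K\geq K'$ if $K-K'\in\K$. Inequalities between elements of $\K$ may be multiplied.

Fix elements $h,T_1,\dots,T_s\in\K$ and put $D=h+T_1+\dots+T_s$. A \emph{word} $u$ is a formal product of the letters $h,T_1,\dots,T_s$. We write $|u|$ for its length, and we also write $u$ for the operator it defines. Thus $D^k$ is the sum of all words of length $k$. Fix also $J\in\K$ of rank one, and define the linear form $\varphi$ by $JKJ=\varphi(K)J$. The letters $c$ and $C$ stand for positive constants which may change from place to place.

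\begin{definition}
These data form an \emph{irreducible system} if the following hold.
\begin{enumerate}
\item[(P1)] We have $\varphi\geq0$ on $\K$, and there is an $n$ such that for all $K\in\K$,
$$\|K\|\leq C\mu(K),\qquad\text{where }\ \mu(K)=\sum_{0\leq i,j\leq n}\varphi(h^iKh^j).$$
\item[(P2)] There is a word $u_0$ with $u_0\geq cJ$.
\end{enumerate}
\end{definition}

By (P1), the linear form $\mu$ is positive on $\K\setminus\{0\}$. In particular, an operator which dominates a nonzero element of $\K$ is nonzero. Taking $K$ to be the identity, we find $m$ with $\varphi(h^m)>0$.

\begin{lemma}\label{reach}
For every nonzero $K\in\K$ there are words $u,u'$ with $uKu'\geq cJ$.
\end{lemma}

\begin{proof}
Choose $i,j$ with $\varphi(h^iKh^j)>0$, and take $u=u_0h^i$ and $u'=h^ju_0$.
\end{proof}

\begin{proposition}\label{PF}
In an irreducible system, the spectral radius $\rho$ of $D$ is positive and is a simple root of the characteristic polynomial. Moreover, there is a linear form $\tau$ on $\mathrm{End}(V)$ which is positive on $\K\setminus\{0\}$ and satisfies $\tau(DK)=\tau(KD)=\rho\,\tau(K)$.
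\end{proposition}

\begin{proof}
We have $D^{|u_0|+m}\geq cJh^m$ and $(Jh^m)^kJ=\varphi(h^m)^kJ\neq0$. So $D$ is not nilpotent, and $\rho>0$. For complex $t$ with $|t|>\rho$, condition (P1) gives
$$\|(t-D)^{-1}\|\leq C\sum_{k\geq0}\frac{\mu(D^k)}{|t|^{k+1}}=C\mu\big((|t|-D)^{-1}\big).$$
The left side is unbounded near an eigenvalue of modulus $\rho$. Hence the resolvent has a pole at $\rho$, say of order $p$. The operator
$$\Pi=\lim_{t\downarrow\rho}\,(t-\rho)^p(t-D)^{-1}$$
is a nonzero element of the cone $\K_\rho=\{K\in\K\mid DK=KD=\rho K\}$.

Every nonzero $K\in\K_\rho$ satisfies $K\geq cJ$. Indeed, $\rho^{a+b}K=D^aKD^b$ for all $a,b$, and Lemma \ref{reach} applies. Consequently
$$\rho^m\Pi^2=\Pi D^m\Pi\geq cJh^mJ,\qquad \rho^{2m}\Pi J\Pi=\Pi D^mJD^m\Pi\geq cJh^mJh^mJ,$$
so $\Pi^2$ and $\Pi J\Pi$ are nonzero. If $p>1$ then $\Pi^2=0$, by the Jordan form. So $p=1$, and $\Pi$ is the projector onto the generalized eigenspace of $\rho$.

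Let $t\geq0$ be the largest number for which $\Pi'=\Pi-t\,\Pi J\Pi$ lies in $\K$. It exists because $\K$ is closed and $\mu(\Pi J\Pi)>0$. Then $\Pi'\in\K_\rho$. If $\Pi'\neq0$, then $\Pi'\geq cJ$, so $\Pi'=\Pi\,\Pi'\,\Pi\geq c\,\Pi J\Pi$. This contradicts the choice of $t$. Therefore $\Pi=t\,\Pi J\Pi$ has rank one, and $\rho$ is simple.

Define $\tau$ by $\Pi K\Pi=\tau(K)\Pi$. For nonzero $K\in\K$, Lemma \ref{reach} gives $a,b$ with $\rho^{a+b}\Pi K\Pi=\Pi D^aKD^b\Pi\geq c\,\Pi J\Pi$. So $\tau(K)>0$.
\end{proof}

\subsection{Eigenvalues of maximal modulus}
For a nonnegative matrix, the eigenvalues of maximal modulus are governed by the lengths of the cycles through one vertex of its directed graph. Here the words $u$ with $\varphi(u)>0$ play the part of these cycles.

Let $\theta_1,\dots,\theta_s$ be complex numbers of modulus one, and put $D_\theta=h+\sum\theta_iT_i$. Let $\theta(u)$ be the number obtained from a word $u$ by substituting $1$ for $h$ and $\theta_i$ for $T_i$.

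\begin{proposition}\label{angle}
In an irreducible system, every eigenvalue of $D_\theta$ has modulus at most $\rho$. If $\zeta\rho$ is an eigenvalue with $|\zeta|=1$, then the number $\chi(u)=\zeta^{|u|}/\theta(u)$ is the same for all words $u$ with $\varphi(u)>0$.
\end{proposition}

\begin{proof}
The set $\K_1=\{K\in\K\mid\tau(K)=1\}$ is compact, so $\|K\|\leq C\tau(K)$ on $\K$. Hence
$$\|D_\theta^k\|\leq\sum_{|u|=k}\|u\|\leq C\tau(D^k)=C\rho^k .$$
This proves the first claim, and it shows that the Jordan blocks of $\zeta\rho$ have size one. So there are a left eigenvector $w$ and a right eigenvector $v$ for $\zeta\rho$ with $w(v)\neq0$. The form $\psi(K)=w(Kv)$ does not vanish at the identity. Let $K_0$ maximize $|\psi|$ on $\K_1$, and scale $w$ so that $\psi(K_0)=1$. Then $|\psi|\leq\tau$ on $\K$.

For any $a,b\geq0$, summing over the words with $|u|=a$ and $|u'|=b$, we get
$$\sum\frac{\psi(uK_0u')}{\chi(u)\chi(u')}=\zeta^{-a-b}\,\psi(D_\theta^aK_0D_\theta^b)=\rho^{a+b}=\sum\tau(uK_0u').$$
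Since $|\psi|\leq\tau$, the two sums agree term by term. Suppose that $uK_0u'\geq cJ$. Applying $|\psi|\leq\tau$ to $cJ$ and to $uK_0u'-cJ$, we conclude in the same way that
\begin{equation}\label{phase}
\chi(u)\chi(u')=\psi(J)/\tau(J).
\end{equation}

By Lemma \ref{reach}, we can fix $u_1,u_2$ with $u_1K_0u_2\geq cJ$. If $\varphi(u)>0$, then $u_0uu_1K_0u_2\geq cJuJ=c\,\varphi(u)J$. By \eqref{phase}, the product $\chi(u_0)\chi(u)\chi(u_1)\chi(u_2)$ does not depend on $u$.
\end{proof}

\section{Main result}

In this section $X$ has no excess chains. Let $L_1,\dots,L_k$ be links, where $k\geq0$. Let $W$ be an irreducible component of $W(L_1,\dots,L_k)$, and let $a=(a_0,\dots,a_k)\in\Z_{\geq0}^{k+1}$. Write $h_i$ for the pullback of $h$ from the $i$-th factor of $X^{k+1}$. Let $K(W,a)$ be the operator defined by the class
$$(x_0,x_k)_*\big(h_0^{a_0}\cdots h_k^{a_k}\cap[W]\big).$$
Since $h$ is ample, this class is represented by an effective $\Q$-cycle on $X\times X$, possibly zero.

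\begin{definition}
Let $\K(X)\subset\mathrm{End}(H^*(X,\R))$ be the closed convex cone generated by all the operators $K(W,a)$.
\end{definition}

The case $k=0$ shows that $\K(X)$ contains the identity and $h$. By Proposition \ref{chevalley}, it contains every $\Gamma_\beta$.

\begin{lemma}\label{compose}
The cone $\K(X)$ is closed under composition.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be components of $W(L_1,\dots,L_k)$ and $W(L_1',\dots,L_l')$. The composite $K(W',a')K(W,a)$ is obtained from the intersection product of $W\times X^l$ and $X^k\times W'$ in $X^{k+l+1}$, by multiplying with a monomial in the $h_i$ and pushing forward.

Each component of this intersection has dimension at least $\dim W+\dim W'-n$. It lies in $W(L_1,\dots,L_k,L_1',\dots,L_l')$, which has exactly that dimension by Lemma \ref{proper}. So the intersection is proper, and its components are components of the latter set. They occur with positive multiplicities (\cite[Proposition 8.2]{Fu}). Thus the composite is a nonnegative combination of generators.
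\end{proof}

\begin{proposition}\label{irreducible}
Let $q$ be positive. Then $J\in\K(X)$. The cone $\K(X)$, together with $J$, the operator $h$ and the nonzero operators $T_\beta=q^\beta\Gamma_\beta$, is an irreducible system.
\end{proposition}

\begin{proof}
Let $Z\subset X\times X$ be a subvariety of dimension $d$. By \eqref{JKJ},
$$\varphi(h^iK_Zh^j)=\int_Z\mathrm{pr}_1^*h^j\cup\mathrm{pr}_2^*h^i\geq0 .$$
Choose a K\"ahler form $\omega$ on $X\times X$ in the class $\mathrm{pr}_1^*h+\mathrm{pr}_2^*h$. For any smooth $2d$-form $\eta$ we have $|\int_Z\eta|\leq C_\eta\int_Z\omega^d$, with $C_\eta$ independent of $Z$. Let $\eta$ run over representatives of a basis of the cohomology, and expand $\omega^d$. This gives $\|K_Z\|\leq C\mu(K_Z)$ with $C$ depending only on $X$. Both inequalities pass to nonnegative combinations and to limits. So (P1) holds.

By Lemma \ref{generate}(2), choose a component $W$ of some $W(L_1,\dots,L_k)$ which maps onto $X\times X$. The ample class $h_0+\dots+h_k$ has positive degree on a general fiber. So there is an $a$ with $\sum a_i=\dim W-2n$ and $K(W,a)=cJ$. In particular $J\in\K(X)$.

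Let $\beta_i$ be the class of $L_i$, and put
$$u_0=h^{a_k}T_{\beta_k}h^{a_{k-1}}\cdots h^{a_1}T_{\beta_1}h^{a_0}.$$
Proposition \ref{chevalley} gives $T_{\beta_i}\geq cK_{L_i}$. By Lemma \ref{proper}, the preimages of the $L_i$ in $X^{k+1}$ intersect properly. So their product is a combination of all the components of $W(L_1,\dots,L_k)$ with positive coefficients. Hence $u_0\geq cK(W,a)$, which proves (P2).
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Fano manifold with no excess chains, and let $q$ be any quantum parameter. Let $\delta_0$ be the spectral radius of $[c_1(X)]_{|q|}$ on $H^*(X,\C)$.
\begin{enumerate}
\item The number $\delta_0$ is positive and is a simple root of the characteristic polynomial of $[c_1(X)]_{|q|}$.
\item Every eigenvalue of $[c_1(X)]_q$ has modulus at most $\delta_0$.
\item For $|\zeta|=1$, the number $\zeta\delta_0$ is an eigenvalue of $[c_1(X)]_q$ if and only if $q^\beta=\zeta^{e(\beta)}|q^\beta|$ for every class $\beta$ of a rational curve. It is then simple.
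\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{irreducible} to $|q|$, and put $\theta_\beta=q^\beta/|q^\beta|$. By \eqref{c1}, we have $D=[c_1(X)]_{|q|}$ and $D_\theta=[c_1(X)]_q$. So (1) and (2) follow from Propositions \ref{PF} and \ref{angle}.

Suppose that $\zeta\delta_0$ is an eigenvalue, and let $\beta$ be the class of a link. The operator $T_\beta$ comes from a nonzero effective cycle of dimension $n+e(\beta)-1$. So $\varphi(h^iT_\beta h^j)>0$ for some $i,j$ with $i+j=n+e(\beta)-1$. Also $\varphi(h^n)>0$. Proposition \ref{angle}, applied to these two words, gives $\zeta^{n+e(\beta)}/\theta_\beta=\zeta^n$. Thus $\theta_\beta=\zeta^{e(\beta)}$. By Lemma \ref{generate}(1), the same holds for the class of every rational curve.

Conversely, suppose that these equalities hold. Choose a square root of $\zeta$, and let $g$ act on $H^i(X,\C)$ by $\zeta^{i/2}$. Then $ghg^{-1}=\zeta h$ and $gT_\beta g^{-1}=\zeta^{1-e(\beta)}T_\beta$. So $gD_\theta g^{-1}=\zeta D$, and $\zeta\delta_0$ is a simple eigenvalue by (1).
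\end{proof}

\begin{theorem}\label{conjO}
A Fano manifold with no excess chains satisfies Conjecture $\mo$. Its three conditions hold at every positive quantum parameter. The same is true for every Fano manifold deformation equivalent to it.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are Theorem \ref{main}(1). Let $q$ be positive, and let $\zeta\delta_0$ be an eigenvalue with $|\zeta|=1$. By Theorem \ref{main}(3), we have $\zeta^e=1$ for the degree $e$ of every rational curve. So $\zeta^r=1$ by Proposition \ref{gcd}. The last claim follows from the deformation invariance of Gromov--Witten invariants.
\end{proof}

The even cohomology is a subring containing $1$ and $c_1(X)$, so $[c_1(X)]_q$ has the same eigenvalues on it as on $H^*(X,\C)$. Hence Theorem \ref{conjO} also holds when Conjecture $\mo$ is stated on the even part.

\begin{remark}\label{sharp}
In \eqref{E} one cannot replace $e_i-1$ by $e_i$. Let $X$ be the blow-up of $\P^2$ at a point, with exceptional curve $E$ and fiber class $F$. The rational curves of degree $e$ through any point sweep out a set of dimension at most $e$, so the weaker bound holds. At $q^E=1$ and $q^F=0$, the operator \eqref{c1} is $\alpha\mapsto h\cup\alpha+(\alpha\cdot E)E$, with eigenvalues $-1,0,0,0$. So for $q^E=1$ and small $q^F>0$, the spectral radius is not an eigenvalue.
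\end{remark}

\section{Examples}

For $x\in X$, let $\Lambda_e(x)$ be the union of the rational curves of degree $e$ through $x$. We check \eqref{E} by the following criterion. It allows too many curves through special points, as long as few of them lead back to special points.

\begin{lemma}\label{criterion}
Suppose that there are a closed subset $B\subset X$ and an integer $b\geq0$ such that $\dim B\leq n-b$ and, for all $e$,
\begin{enumerate}
\item $\dim\Lambda_e(x)\leq e-1$ for $x\notin B$, and $\dim\Lambda_e(x)\leq e-1+b$ for $x\in B$;
\item $\dim(\Lambda_e(x)\cap B)\leq e-1-b$ for all $x$.
\end{enumerate}
Then $X$ has no excess chains.
\end{lemma}

\begin{proof}
Put $\epsilon_i=1$ if $x_i\in B$ and $\epsilon_i=0$ otherwise, and stratify $\Ch(e_1,\dots,e_k)$ by these values. On a stratum, $x_0$ moves in dimension at most $n-b\epsilon_0$. Given $x_{i-1}$, the point $x_i$ moves in dimension at most $e_i-1+b\epsilon_{i-1}-b\epsilon_i$. The sum of these numbers is at most $n+\sum(e_i-1)$.
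\end{proof}

\subsection{Group actions}

\begin{corollary}\label{orbits}
A Fano manifold $X$ satisfies Conjecture $\mo$ in each of the following cases.
\begin{enumerate}
\item Every rational curve on $X$ is free, for instance $X=G/P$ or $TX$ is nef.
\item A connected algebraic group acts on $X$ with finitely many orbits, and every orbit closure $Z$ is smooth with $\det N_{Z/X}$ nef.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z$ be smooth and projective, and let $x\in Z$. At a free map $f:\P^1\to Z$ with $f(0)=x$, the space of such maps has dimension $h^0(f^*TZ(-1))=\deg f^*TZ$. The stabilizer of $0$ in $\mathrm{Aut}\,\P^1$ has dimension two. So the free curves through $x$ with $c_1(Z)\cdot C\leq e$ sweep out a set of dimension at most $e-1$.

In case (1), take $Z=X$. In case (2), a rational curve $C$ has its generic point in some orbit, with closure $Z$. The vector fields of the action generate $TZ$ at that point, so $C$ is free in $Z$. Also $c_1(Z)\cdot C\leq c_1(X)\cdot C$ by adjunction. In both cases Lemma \ref{criterion} applies with $B=\emptyset$.
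\end{proof}

\begin{remark}\label{pasquier}
Case (2) applies to several of Pasquier's two-orbit varieties of Picard number one (\cite{Pa}). Their invariants are listed in \cite{GPPS,Ka}. For an odd symplectic Grassmannian, the closed orbit $Z$ has the same index as $X$. For the variety of type $(B_3,\omega_1,\omega_3)$, the indices of $X$ and $Z$ are $7$ and $6$. For the non-horospherical $F_4$-variety they are $8$ and $7$. The $A_1\times G_2$-variety has index $6$, and its closed orbit is the product of $\P^1$ and a five-dimensional quadric. So $\det N_{Z/X}$ is nef in all these cases.
\end{remark}

\subsection{Varieties of lines}
Let $V=\C^N$, and let $Y\subset\P(V)$ be defined by general forms $f=(f_1,\dots,f_c)$ of degrees $d_1,\dots,d_c\geq2$, where $c\geq1$. Put
$$m=\sum_a\frac{d_a(d_a+1)}2,\qquad r=N-m,\qquad\text{and assume that } N\geq16m.$$
In particular $N\geq48$. The variety $X\subset\mathrm{Gr}(2,V)$ of lines on $Y$ is smooth and connected of dimension $n=2N-4-\sum(d_a+1)$, by \cite[Th\'eor\`eme 2.1]{DM}. Thus $2N-4-m\leq n<2N$. By adjunction, $c_1(X)$ is $r$ times the Pl\"ucker class. So $X$ is Fano, and all degrees of curves are multiples of $r$.

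We use the usual incidence argument. Consider a projectively invariant property of a pair $(f,\ell)$, where $f$ vanishes on the line $\ell$. If for fixed $\ell$ it fails only in codimension at least $2N$, then for general $f$ it holds for \emph{every} $\ell\in X$. The same is true with points of $Y$ in place of lines. The first estimate below is in the manner of Pukhlikov (\cite{Pu}).

\begin{lemma}\label{codim}
\begin{enumerate}
\item Let $A$ be a vector space whose coordinates are divided into two groups, each of size at least $(N-3)/2$. Let $A_0\subset A$ be a subspace of codimension $k_0$. Let $P_1,\dots,P_k$ be vector spaces of forms on $A$, each containing all monomials of some bidegree of total degree at least $2$. Suppose that $k_0+k\leq2m$. Then, outside a subset of $\prod P_j$ of codimension at least $2N$, the zero locus of $(g_1,\dots,g_k)$ in $A_0$ has codimension $k_0+k$ in $A$.
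\item Among the forms of degree $i\geq2$ on a vector space $T$, those whose critical locus has dimension at least $\kappa$ have codimension at least $\kappa(\kappa+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the conclusion fails, take the first $j$ for which $g_j$ vanishes on a component $Z$ of $A_0\cap\{g_1=\dots=g_{j-1}=0\}$. As $Z$ has codimension at most $2m$, we can omit at most $2m$ coordinates so that the others are algebraically independent on $Z$. At least $(N-3)/2-2m\geq N/3$ coordinates remain in each group. The monomials in them are linearly independent on $Z$, and $P_j$ contains at least $\frac12(N/3)^2\geq2N$ of these. So vanishing on $Z$ imposes at least $2N$ conditions on $g_j$.

(2) Let $t=\dim T$. A form is critical at the first $\kappa$ coordinate vectors if and only if the coefficients of the monomials $y_j^{i-1}y_l$, with $j\leq\kappa$ and $l\leq t$, vanish. These are at least $\kappa t-\binom\kappa2$ conditions. The linearly independent $\kappa$-tuples in $T$ form a space of dimension $\kappa t$. A critical locus of dimension at least $\kappa$ contains a family of such tuples of dimension at least $\kappa^2$. So the codimension is at least $\kappa^2-\binom\kappa2$.
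\end{proof}

\begin{theorem}\label{lines}
If $N\geq16m$, then the variety $X$ of lines on $Y$ has no excess chains. Hence it satisfies Conjecture $\mo$.
\end{theorem}

\begin{proof}
Let $\ell\in X$ be spanned by $p_1,p_2\in V$, and choose a complement $V'$ to their span. For $y\in V'$, write
$$f_a(\xi p_1+\eta p_2+y)=\sum_{i=1}^{d_a}\sum_{j=0}^{d_a-i}\xi^j\eta^{d_a-i-j}f_{aij}(y),$$
where $f_{aij}$ is a form of degree $i$. There are $m$ such forms in all. Let $B\subset X$ be the closed set of lines for which the linear forms $f_{a1j}$ are dependent. We verify Lemma \ref{criterion} with $b=m$. For $e\geq3r$ its conditions (1) and (2) are automatic, since $3r-1-m\geq n$.

\smallskip
\emph{Step 1: curves of degree $r$.} These curves are the pencils of lines in planes contained in $Y$. The planes in $Y$ through $\ell$ are the common zeros of the $f_{aij}$ in $\P(V')=\P^{N-3}$. Fix the linear forms and apply Lemma \ref{codim}(1) to the others. For general $f$, it follows that these planes form a family of dimension $r-3$ for every $\ell\notin B$. For $\ell\in B$ the dimension is at most $N-3=r-3+m$. The lines in a plane depend on two parameters, so condition (1) holds for $e=r$. In particular curves of degree $r$ exist, and $r$ is the Fano index.

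\smallskip
\emph{Step 2: curves of degree $2r$.} On the normalization of such a curve through $\ell$, the tautological bundle is $\mo\oplus\mo(-2)$ or $\mo(-1)^2$. In the first case all its lines meet $\ell$. The lines meeting $\ell$ form a set of dimension at most $N-1\leq2r-1$.

In the second case, let $\ell'\neq\ell$ be a point of the curve. We can parametrize the curve as $\lambda\mapsto\langle p_1+\lambda v_1,\ p_2+\lambda v_2\rangle$, where $\ell'=\langle v_1,v_2\rangle$. The pair $(v_1,v_2)$ lies in the cone $\Sigma\subset V^2$ defined by the coefficients of
$$\lambda^i\xi^l\eta^{d_a-l}\quad\text{in}\quad f_a\big(\xi p_1+\eta p_2+\lambda(\xi v_1+\eta v_2)\big),$$
for $1\leq i\leq d_a$ and $0\leq l\leq d_a$. These are $2m$ equations. Scaling $(v_1,v_2)$ does not change $\ell'$. So condition (1) for $e=2r$ follows once we show that $\dim\Sigma\leq2N-2m=2r$.

The equations with $i=1$ are linear and depend only on the $f_{a1j}$. On $V'\times V'$ they define the tangent space to $X$ at $\ell$. They are independent, since $X$ is smooth of dimension $n$. Fix the $f_{a1j}$. As there are at most $m$ linear equations, they remain independent on $A=V_1\times V_2$ for a general splitting $V'=V_1\oplus V_2$ into summands of dimension at least $(N-3)/2$. On $A$, the equation with index $(a,i,l)$ is
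$$\sum_{j+k=l}f_{aij}^{(k)}=0,$$
where $f_{aij}^{(k)}$ is the part of $f_{aij}$ of bidegree $(k,i-k)$. Each of these sums is nonempty, and different equations involve disjoint sets of coefficients of $f$. So Lemma \ref{codim}(1) applies: outside codimension $2N$, the cone $\Sigma\cap A$ has codimension $2m$ in $A$. Every component of $\Sigma$ contains the origin, so $\Sigma$ then has codimension $2m$ in $V^2$.

\smallskip
\emph{Step 3: the lines of $B$ through a point.} We claim that, for general $f$ and every $p\in Y$, these lines form a set of dimension at most $N/2$. Let $V''$ be a complement to $\C p$, and write
$$f_a(\xi p+y)=\sum_{i=1}^{d_a}\xi^{d_a-i}g_{ai}(y),\qquad y\in V''.$$
The linear forms $g_{a1}$ are independent, since $Y$ is smooth. Fix them, and let $T\subset V''$ be their zero space. For a line $\langle p,y\rangle$ on $Y$ we have $y\in T$, and the forms $f_{a1j}$ of this line are the differentials $dg_{ai}(y)$. So if the line is in $B$, then $y$ is a critical point of
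$$G_\lambda=\sum_a\sum_{i\geq2}\lambda_{ai}\,g_{ai}|_T$$
for some $\lambda$ in a projective space of dimension less than $m$.

If the claim fails at $p$, then the critical locus of a single $G_\lambda$ has dimension at least $\kappa=\lceil N/2\rceil-m$. Let $i$ be the largest index for which some $\lambda_{ai}$ is nonzero. The part of $G_\lambda$ of degree $i$ is critical along the cone at infinity of that locus, which also has dimension at least $\kappa$. For fixed $\lambda$, this part depends linearly on $f$ and ranges over all forms of degree $i$ on $T$. By Lemma \ref{codim}(2), the claim thus fails in codimension at least $\kappa^2/2-m$. This exceeds $2N$, since $\kappa\geq7N/16$ and $N\geq48$. The claim follows.

\smallskip
Every line in $\Lambda_r(\ell)$ meets $\ell$. So Step 3 gives
$$\dim(\Lambda_r(\ell)\cap B)\leq N/2+1\leq r-1-m .$$
It also gives
$$\dim B\leq\dim Y+N/2\leq3N/2\leq\min\{n-m,\ 2r-1-m\}.$$
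These are the remaining hypotheses of Lemma \ref{criterion}. Hence $X$ has no excess chains, and Theorem \ref{conjO} applies.
\end{proof}

\end{document}
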